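\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{construction}[theorem]{Construction}
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}

\newcommand{\Cat}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Kl}{\mathbf{Kl}}
\newcommand{\kto}{\rightsquigarrow}
\newcommand{\xto}[1]{\xrightarrow{#1}}
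\newcommand{\bB}{\bar B}
\newcommand{\bS}{\bar\Sigma}
\newcommand{\bD}{\bar\Delta}
\newcommand{\id}{\mathsf{id}}
\newcommand{\del}{\mathsf{del}}
\newcommand{\outl}{\mathsf{outl}}
\newcommand{\outr}{\mathsf{outr}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\ptr}{\mathsf{pt}}
\newcommand{\obs}{\mathsf{obs}}
\newcommand{\res}{\mathsf{res}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\test}{\mathsf{test}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\fg}{\mathsf{g}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\renewcommand{\rho}{\varrho}

\title{De Simone Laws without Termination:\\ Compositionality and Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{De Simone laws}, due to Jourde, Urbat, Goncharov, Tsampas and Forster, are a categorical rule format that makes trace equivalence a congruence, provided that the trace map is affine. For probabilistic systems this proviso says that every process terminates almost surely. We remove it. Completed traces then cease to be compositional, but traces together with their prefixes are compositional in every model whose one-step transition structure is affine. For systems weighted over a semiring, we determine exactly when this last condition can be dropped as well; it can for Boolean and for real weights. In the probabilistic case we also prove the converse: a GSOS law respects equivalence of finite and infinite traces if and only if a De Simone law implements it. This yields a sound and expressively complete rule format, which includes iteration. The narrower format of De Simone \emph{rules} implements exactly those laws that stay compositional whenever such rules are added.
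\end{abstract}

\section{Introduction}
An equivalence of processes supports modular reasoning only if it is a \emph{congruence}, so that a component may be exchanged for an equivalent one in any context. For bisimilarity, the abstract GSOS framework of Turi and Plotkin~\cite{TP97} derives this property from the shape of the operational rules. Jourde et al.~\cite{JUGTF26} have recently obtained a counterpart for trace semantics. They consider systems $X\to TBX$, where the monad $T$ describes branching and the functor $B$ describes actions, and they present rules as \emph{De Simone laws}. Their main theorem states that the map $\tr$ sending a process to its completed traces is a congruence, \emph{provided that $\tr$ is affine}.

This hypothesis concerns the entire future of every process. For a probabilistic language it requires all closed terms to terminate with probability~$1$, so a single process that runs forever puts the language out of reach. Lifting this restriction is the first problem raised in the conclusion of~\cite{JUGTF26}. The theorem also leaves open which compositional languages De Simone laws can express. We address both questions.

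\medskip\noindent\textbf{Compositionality without Termination.}
The hypothesis cannot simply be deleted, as a finite probabilistic specification shows (Example~\ref{ex:fail}). Contexts can observe unfinished runs, so the semantics has to record them. We prove that the resulting \emph{prefix trace semantics} is compositional for every De Simone law, in every model whose \emph{one-step} structure is affine (Theorem~\ref{thm:main}). In the probabilistic case this only asks that outgoing probabilities sum to~$1$. No order-enrichment or final coalgebra is needed. For locally continuous behaviour functors on $\Set$, which include both case studies of~\cite{JUGTF26}, the earlier theorem follows (Corollary~\ref{cor:recover}).

\medskip\noindent\textbf{The Remaining Hypothesis.}
For weights in a semiring $S$, all models of all De Simone laws are compositional if and only if no nonzero $r\in S$ annihilates every product $uv$ with $u+v=1$ (Theorem~\ref{thm:semiring}). Thus no hypothesis on the model is needed in the two settings studied in~\cite{JUGTF26}, while some hypothesis is unavoidable in general.

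\medskip\noindent\textbf{Completeness.}
For probabilistic systems the congruence theorem has a converse. An arbitrary GSOS law is compositional for traces if and only if a De Simone law implements its operators (Theorem~\ref{thm:complete}). The laws needed have a non-polynomial syntax functor and amount to a concrete format of \emph{sampling rules}. We also characterize the operators definable by ordinary probabilistic De Simone rules (Theorem~\ref{thm:robust}) and give the optimal bound on how far they increase trace distance (Corollary~\ref{cor:distance}).

\paragraph*{Related Work}
The closest result is that of Jourde et al.~\cite{JUGTF26}, recalled as Theorem~\ref{thm:old}. An earlier talk by Jourde~\cite{J25} announces necessary and sufficient conditions in the case of labelled transition systems with termination. Klin~\cite{Klin09} obtains congruence formats from coalgebraic modal logic instead.

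Describing possibly infinite traces by finite-depth approximations is standard~\cite{Cirstea11,MPS15}, and the corresponding trace measures are studied in~\cite{KK13}. Our induction on depth follows the pattern by which distributive laws induce operations on the final sequence~\cite{PR17}; here it has to work with restricted naturality.

For non-deterministic systems, the format of De Simone~\cite{DS85} is known to be compositional for partial traces~\cite{Vaa91}. More liberal formats are due to Bloom~\cite{Bloom94} and to Bloom, Fokkink and van Glabbeek~\cite{BFG04}, from whom we take the distinction between \emph{frozen} and \emph{liquid} arguments. The probabilistic formats of Bartels~\cite{Bartels04} and of Lanotte and Tini~\cite{LT09} concern bisimilarity, and the bounds of Gebler et al.~\cite{GLT16} concern bisimulation metrics. Our Lemma~\ref{lem:rep} is a countably supported variant of the representation theorem behind Bartels' format. We know of no earlier expressively complete format for probabilistic trace equivalence.

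\section{Categorical Preliminaries}
We fix a category $\Cat$ with finite products and coproducts, a monad $T$ on $\Cat$, and endofunctors $\Sigma$ (syntax) and $B$ (behaviour).

\paragraph*{Kleisli Categories}
A morphism $h\colon X\kto Y$ of the Kleisli category $\Kl(T)$ is a morphism $X\to TY$ of $\Cat$. It extends to $h^\sharp\colon TX\to TY$. We say that $g$ \emph{factors through} $h$ if $g=e\circ h$ for some $e$ in $\Kl(T)$. Let $J\colon\Cat\to\Kl(T)$ be the canonical functor. A \emph{Kleisli extension} of an endofunctor $F$ is an endofunctor $\bar F$ of $\Kl(T)$ with $\bar FJ=JF$. It sends $h$ to $Fh$ followed by a distributive law $FT\to TF$.

Let $\del\colon X\kto 1$ be the image under $J$ of the morphism into the terminal object of $\Cat$. A morphism $h$ is \emph{affine} if $\del\circ h=\del$. More generally, we call $h$ \emph{unital} if $\del$ factors through $h$. Affine morphisms compose and include all $Jf$. Kleisli extensions preserve them, because
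\[ \del\circ\bar Fh=\del\circ\bar F\del\circ\bar Fh=\del\circ\bar F\del=\del. \]

\begin{assumptions}\label{asm}
The functor $\Sigma$ has free algebras $\Sigma^*X$, the functors $\Sigma$ and $B$ come with Kleisli extensions $\bS$ and $\bB$, and binary coproducts $X+Y$ are also products in $\Kl(T)$.
\end{assumptions}

These conditions hold in the setting of~\cite{JUGTF26}. We write $\oplus$ for the product of $\Kl(T)$, with projections $\outl,\outr$ and pairing $\langle-,-\rangle$. The object $\Sigma^*X$ also carries the free $\bS$-algebra, so $\Sigma^*$ has a Kleisli extension $\bS^*$~\cite{HJS07,JUGTF26}.

\paragraph*{Congruences}
An algebra $\alpha\colon\Sigma A\to A$ induces the evaluation map $\hat\alpha\colon\Sigma^*A\to A$. We call $h\colon A\kto Y$ a \emph{Kleisli congruence} if $h\circ J\alpha=\xi\circ\bS h$ for some $\xi\colon\bS Y\kto Y$. By freeness we then have
\begin{equation}\label{eq:hat}
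h\circ J\hat\alpha=\hat\xi\circ\bS^*h.
\end{equation}
Moreover, $h\colon A\to TY$ is then a $\Sigma$-algebra morphism for the structure $\Sigma TY\to T\Sigma Y\xto{\xi^\sharp}TY$. A morphism of $\Cat$ that carries an algebra morphism is called a \emph{morphic congruence} in~\cite{JUGTF26}. For a signature, its kernel is a congruence in the usual sense.

\paragraph*{De Simone Laws}
A \emph{pre-De Simone law} is a natural transformation $\rho_X\colon\Sigma(X+BX)\to TB\Sigma^*X$. It is a \emph{De Simone law} if
\begin{equation}\label{eq:nat}
\bB\bS^*h\circ\rho_X=\rho_Y\circ\bS(h\oplus\bB h)\qquad\text{for all affine } h\colon X\kto Y.
\end{equation}
A \emph{model} consists of an algebra $(A,\alpha)$ and a coalgebra $c\colon A\kto\bB A$ such that
\begin{equation}\label{eq:model}
c\circ J\alpha=\bB J\hat\alpha\circ\rho_A\circ\bS\langle\id,c\rangle.
\end{equation}
It is \emph{affine} if $c$ is. By structural recursion, each coalgebra on $X$ extends uniquely to a model on $\Sigma^*X$, its \emph{free model}. The \emph{operational model} is the free model over the initial object, carried by the closed terms.

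\paragraph*{Completed Traces}
In the \emph{ordered setting} one assumes in addition that $B$ has an initial algebra $(\mu B,\beta)$, that the hom-sets of $\Kl(T)$ are directed complete partial orders with a least element, that composition is continuous with $\bot\circ h=\bot$, and that $\bB$ is locally monotone. Then $(\mu B,J\beta^{-1})$ is a final $\bB$-coalgebra~\cite{HJS07,FMU22}. The unique coalgebra morphism $\tr\colon A\kto\mu B$ is the \emph{completed trace map}.

\begin{theorem}[Jourde et al.~\cite{JUGTF26}]\label{thm:old}
In the ordered setting, with $\Cat$ finitely complete, consider the operational model of a De Simone law. If $\tr$ is affine, then it is a morphic congruence.
\end{theorem}

\paragraph*{Weighted Systems}
Let $S$ be a \emph{continuous commutative semiring}: it carries a directed complete partial order with least element $0$ for which addition and multiplication are continuous. Infinite sums are suprema of finite ones. The monad $\W_SX=S^X$ on $\Set$ consists of formal sums $\sum_i r_i\cdot x_i$, and $\delta_x$ denotes $1\cdot x$. A morphism $h$ is affine iff every $h(x)$ has total weight~$1$. The Boolean semiring gives the power set monad. For $S=[0,\infty]$, the sums of weight~$1$ form the distribution monad $\D$.

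A functor is \emph{polynomial} if it is a coproduct of finite powers. We always use its canonical Kleisli extension,
\begin{equation}\label{eq:poly}
\bar Fh(\ff(p_1,\dots,p_k))=\sum_{v_1,\dots,v_k}\prod_{j}h(p_j)(v_j)\cdot\ff(v_1,\dots,v_k).
\end{equation}
The running example is $BX=L\times X+\{*\}$ for a non-empty set $L$ of labels, where $*$ signals termination. Here $\mu B=L^*$, and $\tr(p)(w)$ is the total weight of the runs of $p$ that emit $w$ and then terminate.

A \emph{weighted De Simone rule}~\cite{JUGTF26} has a conclusion $\ff(z_1,\dots,z_k)\xto{b/r}t$ or $\ff(z_1,\dots,z_k)\xto{r}*$ with $b\in L$ and $r\in S$. For each $j$ it has at most one premise, either $z_j\xto{a}z_j'$ or $z_j\to*$. The variables of $t$ are among the untested $z_j$ and the $z_j'$ of the premises, and none occurs twice. The rule \emph{matches} $\ff(u_1,\dots,u_k)\in\Sigma(X+BX)$ if $u_j\in X$ for untested $z_j$, and $u_j=(a,v_j)$ or $u_j=*$ for the respective premises. A set of rules defines a pre-De Simone law, which sums $r\cdot(b,t[u_j/z_j,v_j/z'_j])$ or $r\cdot*$ over all matching rules.

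\section{Prefix Trace Semantics}
We first show that Theorem~\ref{thm:old} is false without its hypothesis.

\begin{example}\label{ex:fail}
For $w\in L^*$, define unary operators $\test_w$ by the following rules, where $b$ ranges over the labels other than $a$:
\[
\frac{}{\test_\varepsilon(z)\xto{1}*}\qquad
\frac{z\xto{a}z'}{\test_{aw}(z)\xto{a/1}\test_w(z')}\qquad
\frac{z\xto{b}z'}{\test_{aw}(z)\xto{1}*}\qquad
\frac{z\to*}{\test_{aw}(z)\xto{1}*}
\]
Take $L=\{a,b\}$, the operators $\test_a$ and $\test_\varepsilon$, and constants $\mathsf c_a\xto{a/1}\mathsf c_a$ and $\mathsf c_b\xto{b/1}\mathsf c_b$. This is a finite De Simone specification with a probabilistic operational model. We have $\tr(\mathsf c_a)=0=\tr(\mathsf c_b)$, but $\tr(\test_a(\mathsf c_a))=\delta_a$ and $\tr(\test_a(\mathsf c_b))=\delta_\varepsilon$.
\end{example}

The context discards its argument before the argument has terminated. We give the observer the same ability.

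\begin{defn}[Prefix Traces]
Put $P_0=1$ and $P_{n+1}=1\oplus\bB P_n$. For a coalgebra $c\colon A\kto\bB A$, define $\ptr_n\colon A\kto P_n$ and $\obs_n\colon A\kto B^n1$ by
\[
\ptr_0=\obs_0=\del,\qquad \ptr_{n+1}=\langle\del,\,\bB\ptr_n\circ c\rangle,\qquad \obs_{n+1}=\bB\obs_n\circ c.
\]
In $\Set$, two states are \emph{prefix equivalent}, written $p\sim q$, if $\ptr_n(p)=\ptr_n(q)$ for all $n$. They may belong to different coalgebras.
\end{defn}

Thus $\obs_n$ observes $n$ steps, whereas $\ptr_n$ may also stop earlier.

\begin{example}\label{ex:full}
For $BX=L\times X+\{*\}$, the value $\ptr_n(p)$ lists the weights $\tr(p)(w)$ for $|w|<n$ and, for $|w|\le n$, the total weight of all paths from $p$ labelled $w$. The latter weight equals $\tr(\test_w(p))(w)$. Hence, in a language containing the test operators, every congruence that refines completed trace equivalence also refines~$\sim$. No coarser repair of Example~\ref{ex:fail} is possible.
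\end{example}

\begin{lemma}\label{lem:pt}
\begin{enumerate}
\item Each $\ptr_n$ is unital and factors through $\ptr_{n+1}$.
\item If $c$ is affine, then $\obs_n$ is affine, and $\obs_n$ and $\ptr_n$ factor through each other.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\ptr_0=\del=\outl\circ\ptr_{n+1}$ for all $n$. If $\ptr_n=d\circ\ptr_{n+1}$, then $\ptr_{n+1}=(\id\oplus\bB d)\circ\ptr_{n+2}$.

(2) The first claim holds since $\bB$ preserves affine morphisms. The second is trivial for $n=0$. If $\ptr_n=e\circ\obs_n$ and $\obs_n=e'\circ\ptr_n$, then $\ptr_{n+1}=\langle\del,\bB e\rangle\circ\obs_{n+1}$ and $\obs_{n+1}=\bB e'\circ\outr\circ\ptr_{n+1}$.
\end{proof}

The next proposition compares prefix traces with completed traces.

\begin{proposition}\label{prop:compare}
In the ordered setting, the following hold for every coalgebra $c$.
\begin{enumerate}
\item If $\tr$ is affine, then so is $c$.
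\item All $\ptr_n$ factor through $\tr$ if and only if $\tr$ is unital.
\item If $\bB$ is locally continuous, then $\tr=\bigsqcup_n j_n\circ\ptr_n$ for suitable $j_n\colon P_n\kto\mu B$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We have $\del\circ c=\del\circ\bB\tr\circ c=\del\circ J\beta^{-1}\circ\tr=\del$.

(2) Unitality says that $\ptr_0=e_0\circ\tr$ for some $e_0$. If also $\ptr_n=e_n\circ\tr$, then $\ptr_{n+1}=\langle e_0,\bB e_n\circ J\beta^{-1}\rangle\circ\tr$.

(3) The map $\Phi(h)=J\beta\circ\bB h\circ c$ is continuous, and $\tr$ is its unique fixed point. With $j_0=\bot$ and $j_{n+1}=J\beta\circ\bB j_n\circ\outr$ we get $j_n\circ\ptr_n=\Phi^n(\bot)$.
\end{proof}

\section{De Simone Laws and Compositional Prefix Trace Semantics}
The morphisms $\ptr_n$ are usually not affine, so \eqref{eq:nat} does not apply to them. A weaker property than naturality suffices.

\begin{defn}[Descent]
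A pre-De Simone law $\rho$ \emph{descends along} $h\colon X\kto Y$ if $\bB\bS^*h\circ\rho_X$ factors through $\bS(h\oplus\bB h)$.
\end{defn}

\begin{theorem}[Compositionality of Prefix Trace Semantics]\label{thm:main}
\leavevmode
\begin{enumerate}
\item In every affine model of a De Simone law, all $\ptr_n$ and all $\obs_n$ are Kleisli congruences.
\item If a pre-De Simone law descends along all unital morphisms, then all $\ptr_n$ are Kleisli congruences in every model.
\end{enumerate}
\end{theorem}

We isolate the inductive step. It is stated for an arbitrary operation $\omega$, so that it can later be applied to one symbol at a time.

\begin{lemma}\label{lem:step}
Let $A$ carry a $\Sigma$-algebra $\alpha$ and a coalgebra $c$. Let $\Delta$ be an endofunctor with a Kleisli extension, and let $\omega\colon\Delta A\to A$ and $g\colon\bD(A\oplus\bB A)\kto\bB\bS^*A$ satisfy
\[ c\circ J\omega=\bB J\hat\alpha\circ g\circ\bD\langle\id,c\rangle. \]
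Suppose that $\ptr_n$ is a Kleisli congruence on $(A,\alpha)$ and that $\bB\bS^*\ptr_n\circ g$ factors through $\bD(\ptr_n\oplus\bB\ptr_n)$. Then $\ptr_{n+1}\circ J\omega$ factors through $\bD\ptr_{n+1}$.
\end{lemma}

\begin{proof}
We treat the two components of $\ptr_{n+1}$ separately. For the first,
\[ \del\circ J\omega=\del\circ\bD\del=\del\circ\bD\outl\circ\bD\ptr_{n+1}. \]
For the second, write $\ptr_n\circ J\alpha=\xi\circ\bS\ptr_n$ and $\bB\bS^*\ptr_n\circ g=g'\circ\bD(\ptr_n\oplus\bB\ptr_n)$. By Lemma~\ref{lem:pt}, $\ptr_n=d\circ\ptr_{n+1}$ for some $d$. Using \eqref{eq:hat},
\begin{align*}
\bB\ptr_n\circ c\circ J\omega
&=\bB(\ptr_n\circ J\hat\alpha)\circ g\circ\bD\langle\id,c\rangle\\
&=\bB\hat\xi\circ\bB\bS^*\ptr_n\circ g\circ\bD\langle\id,c\rangle\\
&=\bB\hat\xi\circ g'\circ\bD\langle\ptr_n,\bB\ptr_n\circ c\rangle\\
&=\bB\hat\xi\circ g'\circ\bD\langle d,\outr\rangle\circ\bD\ptr_{n+1}.\qedhere
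\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The morphism $\ptr_0$ is a Kleisli congruence, since $\del\circ J\alpha=\del\circ\bS\del$. By \eqref{eq:model} and Lemma~\ref{lem:step}, with $\omega=\alpha$ and $g=\rho_A$, it remains to show that $\rho$ descends along every $\ptr_n$. In case (2) this holds because $\ptr_n$ is unital.

In case (1), write $\ptr_n=e\circ\obs_n$ and $\obs_n=e'\circ\ptr_n$ by Lemma~\ref{lem:pt}. Since $\obs_n$ is affine, \eqref{eq:nat} gives
\begin{align*}
\bB\bS^*\ptr_n\circ\rho_A&=\bB\bS^*e\circ\rho\circ\bS(\obs_n\oplus\bB\obs_n)\\
&=\bB\bS^*e\circ\rho\circ\bS(e'\oplus\bB e')\circ\bS(\ptr_n\oplus\bB\ptr_n),
\end{align*}
as required. Finally, if $\xi$ witnesses that $\ptr_n$ is a Kleisli congruence, then $e'\circ\xi\circ\bS e$ does so for $\obs_n$.
\end{proof}

\begin{corollary}\label{cor:recover}
In the ordered setting, let $\bB$ be locally continuous. Consider a model of $\rho$, and assume either that $\rho$ is a De Simone law and $\tr$ is affine, or that $\rho$ descends along all unital morphisms and $\tr$ is unital. Then for all $u,v\colon Z\to\Sigma A$ we have, in $\Cat$,
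\[ \Sigma\tr\circ u=\Sigma\tr\circ v\quad\Longrightarrow\quad\tr\circ\alpha\circ u=\tr\circ\alpha\circ v. \]
If $\Cat=\Set$, then $\tr$ is a morphic congruence.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:compare} and Theorem~\ref{thm:main}, $\tr\circ J\alpha$ is the join of a chain of morphisms that factor through $\bS\tr$. This gives the implication. In $\Set$, the implication defines the required algebra structure on the image of $\Sigma\tr$, and we extend it arbitrarily, using that $T(\mu B)$ is non-empty.
\end{proof}

\section{Case Study I: Weighted De Simone Laws}
We now ask when Theorem~\ref{thm:main}(1) holds for models that are not affine. Throughout this section, $T=\W_S$ for a continuous commutative semiring $S$.

\subsection{Categorical Setting}
If $\Sigma$ and $B$ are polynomial, then so are $FX=\Sigma(X+BX)$ and $GX=B\Sigma^*X$, and their induced Kleisli extensions are the canonical ones. We therefore consider natural transformations $\rho\colon F\to TG$ for arbitrary polynomial $F$ and $G$.

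By the Yoneda lemma, $\rho$ is given by one element $\rho_\tau\in TG\{1,\dots,k\}$ for each $k$-ary symbol $\tau$ of $F$. We call $e\in G\{1,\dots,k\}$ \emph{copying} if some variable occurs in it more than once, and we call $\rho$ \emph{copy-free} if $\rho_\tau(e)=0$ for all $\tau$ and all copying $e$. The laws given by weighted De Simone rules are copy-free.

\begin{proposition}\label{prop:descent}
If $\rho$ is copy-free and $h\colon X\kto Y$ is unital, then $\bar Gh\circ\rho_X$ factors through $\bar Fh$.
\end{proposition}

\begin{proof}
Unitality provides $\ell\colon Y\to S$ with $\sum_y h(x)(y)\,\ell(y)=1$ for all $x$. We charge the weight $\ell$ to every discarded variable:
\[
\rho'(\tau(y_1,\dots,y_k))=\sum_e\rho_\tau(e)\prod_{i\text{ not in }e}\ell(y_i)\cdot e[y_i/i].
\]
In $(\rho'\circ\bar Fh)(\tau(x_1,\dots,x_k))$, the sum over $y_i$ contributes the factor $1$ whenever $i$ does not occur in $e$. What remains is
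\[
\sum_e\rho_\tau(e)\sum_{(y_i)_{i\text{ in }e}}\ \prod_{i\text{ in }e}h(x_i)(y_i)\cdot e[y_i/i].
\]
As no relevant $e$ is copying, this equals $(\bar Gh\circ\rho_X)(\tau(x_1,\dots,x_k))$ by \eqref{eq:poly}.
\end{proof}

Naturality for affine morphisms does not always exclude copying. Call $r\in S$ \emph{rigid} if $ruv=0$ whenever $u+v=1$.

\begin{proposition}\label{prop:rigid}
The transformation $\rho$ is natural for all affine morphisms if and only if $\rho_\tau(e)$ is rigid for all $\tau$ and all copying $e$.
\end{proposition}

\begin{proof}
Assume naturality. Let $i$ occur $m\ge2$ times in $e$, and let $u+v=1$. Let $h$ send $i$ to $u\cdot i+v\cdot i'$ for a fresh $i'$, and fix the other variables. No element in the support of $(\rho\circ\bar Fh)(\tau(1,\dots,k))$ contains both $i$ and $i'$. Now consider the elements obtained from $e$ by keeping the first occurrence of $i$, changing the second to $i'$, and choosing $i$ or $i'$ for each further one. Their total weight in $(\bar Gh\circ\rho)(\tau(1,\dots,k))$ is $\rho_\tau(e)\,uv\,(u+v)^{m-2}=\rho_\tau(e)\,uv$. Hence this product is $0$.

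Conversely, let $h$ be affine. For each $e$, the morphism $\bar Gh\circ\rho$ applies $h$ once per occurrence of a variable, and $\rho\circ\bar Fh$ applies it once per variable. Variables not in $e$ contribute the factor $1$. So the two contributions agree if $e$ is not copying. Otherwise $r=\rho_\tau(e)$ is rigid. Put $u=h(x)(y)$ and $v=\sum_{y'\ne y}h(x)(y')$. Then $ru\,h(x)(y')\le ruv=0$ for $y'\neq y$, and $ru^2=ru(u+v)=ru$. Thus only choices that agree on all occurrences of each variable survive, and they have the required weight.
\end{proof}

\subsection{Compositionality}
\begin{theorem}[Compositionality of Weighted De Simone Laws]\label{thm:semiring}
Over every $S$, prefix equivalence is a congruence in all models of all sets of weighted De Simone rules. Moreover, the following are equivalent.
\begin{enumerate}
\item The only rigid element of $S$ is $0$.
\item For all polynomial $\Sigma$ and $B$, all $\ptr_n$ are Kleisli congruences in every model of every De Simone law.
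\item For polynomial $\Sigma$ and $BX=\{a\}\times X+\{*\}$, prefix equivalence is a congruence in the operational model of every De Simone law.
\end{enumerate}
\end{theorem}

\begin{proof}
The first claim follows from Proposition~\ref{prop:descent} and Theorem~\ref{thm:main}(2). So does (1)$\Rightarrow$(2), because under (1) every De Simone law is copy-free by Proposition~\ref{prop:rigid}. The implication (2)$\Rightarrow$(3) is immediate.

For (3)$\Rightarrow$(1), let $r\ne0$ be rigid. Take constants $\mathbf 0,\mathsf u,\mathsf v,\mathsf w,\mathsf p,\mathsf q$ with exactly the following transitions, all of weight $1$:
\[
\mathsf u\xto{a}\mathbf 0,\quad \mathsf v\to*,\quad \mathsf w\xto{a}\mathbf 0,\quad \mathsf w\to*,\quad
\mathsf p\xto{a}\mathsf w,\quad \mathsf p\xto{a}\mathbf 0,\quad \mathsf q\xto{a}\mathsf u,\quad \mathsf q\xto{a}\mathsf v.
\]
Add the rules
\[
\frac{z\xto{a}z'}{\ff(z)\xto{a/r}\fg(z',z')}\qquad\qquad
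\frac{z_1\xto{a}z_1'\quad z_2\to*}{\fg(z_1,z_2)\xto{1}*}
\]
This is a De Simone law by Proposition~\ref{prop:rigid}. Both $\mathsf p$ and $\mathsf q$ give the prefixes $\varepsilon,a,aa$ the weights $1,1+1,1$, the completed trace $a$ the weight $1$, and everything else the weight $0$. So $\mathsf p\sim\mathsf q$. But the completed trace $a$ has weight $r$ at $\ff(\mathsf p)$ and weight $0$ at $\ff(\mathsf q)$.
\end{proof}

\begin{example}
Condition (1) holds for every idempotent semiring (take $u=v=1$) and for $[0,\infty]$ (take $u=v=\frac12$). It fails for $\mathbb N\cup\{\infty\}$, where every element is rigid. Hence affineness of the model cannot be omitted from Theorem~\ref{thm:main}(1) in general.
\end{example}

\section{Case Study II: A Complete Probabilistic Format}
From now on $BX=L\times X+\{*\}$, and a \emph{system} is a map $c\colon X\to\D BX$. By Lemma~\ref{lem:pt}, $p\sim q$ holds iff $\obs_n(p)=\obs_n(q)$ for all $n$. For countable $L$ these are the cylinder probabilities of the trace measure on $L^*\cup L^\omega$~\cite{KK13}, so $\sim$ is equivalence of finite and infinite traces. By Theorem~\ref{thm:semiring} it is a congruence for every probabilistic De Simone specification of~\cite{JUGTF26}, terminating or not. We now determine all GSOS operators that respect it.

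\subsection{Probabilistic GSOS Laws}
Let $E=L+\{*\}$ be the set of \emph{events}. For $\psi\in\D BX$, let $|\psi|\in\D E$ be the distribution of the first event. If $a\in L$ and $|\psi|(a)>0$, let $\psi_a\in\D X$ be the conditional distribution of the successor given $a$. We write $\|\phi-\phi'\|$ for the total variation distance, the least probability of disagreement in a coupling of $\phi$ and $\phi'$.

A \emph{probabilistic GSOS law} for a polynomial functor $\Sigma$ is a natural transformation
\[ \lambda_X\colon\Sigma(X\times\D BX)\to\D B\Sigma^*X. \]
Its models are defined by $c\circ\alpha=\D B\hat\alpha\circ\lambda_A\circ\Sigma\langle\id,c\rangle$ in $\Set$. We use three standard facts~\cite{TP97,Bartels04,Klin11}.
\begin{itemize}
\item Every system $X$ extends to a free model $\Sigma^*X$, and $\Sigma^*$ preserves morphisms of systems. In particular, enlarging $X$ does not change the traces of terms.
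\item For every model $(A,\alpha,c)$, the map $\hat\alpha\colon\Sigma^*A\to A$ is a morphism of systems.
\item Each term $s$ in $k$ variables induces a natural transformation $\lambda^s_X\colon(X\times\D BX)^k\to\D B\Sigma^*X$ such that $c(s(p_1,\dots,p_k))=\lambda^s_X((p_i,c(p_i))_i)$ in the free model, for all $p_i\in X$.
\end{itemize}

\begin{defn}
The law $\lambda$ is \emph{compositional} if, for all systems $X$ and $k$-ary $\ff\in\Sigma$, states $p_i\sim q_i$ of $X$ satisfy $\ff(\vec p)\sim\ff(\vec q)$ in $\Sigma^*X$. It is \emph{implemented} by a law $\lambda'$ if for each $k$-ary $\ff\in\Sigma$ there is a $k$-ary symbol $\ff'$ of $\lambda'$ such that $\ff(\vec p)\sim\ff'(\vec p)$ for all systems $X$ and all $\vec p\in X^k$, each term being run in its own free model.
\end{defn}

By the second fact, $\lambda$ is compositional iff $\sim$ is a congruence in all its models.

Implementation by a De Simone law is defined in the same way, with the following conventions. The monad is $\W_c$, the countably supported part of $\W_{[0,\infty]}$. The syntax functor $\Gamma$ may be any functor satisfying Assumptions~\ref{asm}. The free models over systems are required to be affine, and $\ff'$ is a natural transformation $X^k\to\Gamma X$.

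\subsection{Sampling Rules}
\begin{defn}[Sampling Specification]\label{def:sampling}
Let each symbol $\ff$ have $m$ \emph{frozen} and $k$ \emph{liquid} arguments, written $\ff(x_1,\dots,x_m;z_1,\dots,z_k)$, where $m$ and $k$ depend on $\ff$. A \emph{sampling specification} assigns a set $\R_{\ff,\pi}$ of rules to each $\ff$ and each $\pi\in(\D E)^m$. The rules have weights in $[0,1]$ and premises on the liquid arguments, as weighted De Simone rules do. Their targets may contain the \emph{frozen variables} $x_i$ and the following \emph{liquid variables}: the untested $z_j$, the $z_j'$ of the premises, and \emph{sample variables} $y_{i,a,l}$ with $a\in L$, $\pi_i(a)>0$ and $l\in\mathbb N$. We require:
\begin{itemize}
\item[(S1)] In a target, each liquid variable occurs at most once, and never inside a frozen argument.
\item[(S2)] For each $\sigma\in E^k$, the rules of $\R_{\ff,\pi}$ whose premises agree with $\sigma$ have total weight~$1$.
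\end{itemize}
A sampling specification without frozen arguments is a \emph{normalized De Simone specification}.
\end{defn}

A step of $\ff(\vec p;\vec q)$ is generated as follows, with all draws independent. Put $\pi_i=|c(p_i)|$. Draw a step from each $c(q_j)$, which gives events $\sigma\in E^k$ and values for the $z_j'$. Choose a rule of $\R_{\ff,\pi}$ that agrees with $\sigma$, according to the weights. Draw each $y_{i,a,l}$ in its target from $c(p_i)_a$, and substitute $p_i$ for $x_i$ and $q_j$ for the untested $z_j$. This procedure is natural in $X$, so it defines a probabilistic GSOS law.

Without frozen arguments it is the semantics of weighted De Simone rules, since the draws for untested arguments sum out. In that case (S2) is also necessary for all free models over systems to be probabilistic, as deterministic arguments show.

\begin{example}[Iteration]\label{ex:loop}
Fix $a\in L$. Let $\mathsf{seq}$ have two liquid arguments and $\mathsf{loop}$ one frozen argument:
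\[
\frac{z_1\xto{b}z_1'}{\mathsf{seq}(z_1,z_2)\xto{b/1}\mathsf{seq}(z_1',z_2)}\quad
\frac{z_1\to*}{\mathsf{seq}(z_1,z_2)\xto{a/1}z_2}\quad
\frac{}{\mathsf{loop}(x)\xto{a/1}\mathsf{seq}(x,\mathsf{loop}(x))}
\]
The last rule copies $x$, so it is not a De Simone rule.
\end{example}

Sampling specifications are nevertheless De Simone \emph{laws}, once a frozen argument is allowed to hold a whole distribution. Put $\Gamma X=\coprod_{\ff}(\W_cX)^m\times X^k$. This functor is accessible, so it has free algebras, and it has the Kleisli extension
\begin{equation}\label{eq:gamma}
\bar\Gamma h(\ff(\vec\phi;\vec q))=\sum_{\vec v}\prod_j h(q_j)(v_j)\cdot\ff(h^\sharp\phi_1,\dots,h^\sharp\phi_m;\vec v).
\end{equation}
On frozen arguments this is the comonad of the Kleisli adjunction. The following proposition is proved in the appendix.

\begin{proposition}\label{prop:law}
Every sampling specification induces a De Simone law of $\Gamma$ over $B$ whose free models over systems are affine. For every system $X$, the map $\kappa\colon\Sigma^*X\to\Gamma^*X$ that fixes $X$ and satisfies $\kappa(\ff(\vec s;\vec t))=\ff((\delta_{\kappa s_i})_i;(\kappa t_j)_j)$ is a morphism of systems.
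\end{proposition}

\begin{corollary}[Soundness]\label{cor:sound}
Sampling specifications are compositional. More precisely, in each free model and for all $\ff$ and $n$ there is a function $K$ with values in $\W_c(B^n1)$ such that
\begin{equation}\label{eq:linear}
\obs_n(\ff(\vec p;\vec q))=\sum_{\vec u\in(B^n1)^k}\ \prod_j\obs_n(q_j)(u_j)\cdot K(\obs_n(p_1),\dots,\obs_n(p_m);\vec u).
\end{equation}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}(1), $\obs_n$ is a Kleisli congruence on $\Gamma^*X$. Evaluate its defining equation at $\ff((\delta_{\kappa p_i})_i;(\kappa q_j)_j)$, and use \eqref{eq:gamma} and $\obs_n\circ\kappa=\obs_n$.
\end{proof}

\begin{rem}
Frozen arguments add expressive power. Let $p_r$ terminate with probability $r$, and otherwise emit $b\neq a$ and then terminate. Then $\mathsf{loop}(p_r)$ begins with $aaaa$ with probability $r^2$. For a liquid argument, \eqref{eq:linear} makes this probability an affine function of $r$. So no normalized De Simone specification implements $\mathsf{loop}$.
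\end{rem}

Formula \eqref{eq:linear} also controls the \emph{trace distance} $d(p,q)=\sup_n\|\obs_n(p)-\obs_n(q)\|$.

\begin{corollary}\label{cor:distance}
For every sampling specification,
\[ d(\ff(\vec p;\vec q),\ff(\vec p;\vec q\,'))\le1-\prod_j\bigl(1-d(q_j,q_j')\bigr). \]
For all values of the $d(q_j,q_j')$, equality is attained by a De Simone operator.
\end{corollary}

\begin{proof}
Enlarge the system so that each $\delta_u$ with $u\in B^n1$ is the value of $\obs_n$ at some state. Then all values of $K$ occurring in \eqref{eq:linear} are distributions. Couple $\obs_n(q_j)$ and $\obs_n(q_j')$ optimally and independently for all $j$. The two tuples agree with probability at least $\prod_j(1-d(q_j,q_j'))$, and in that case we draw the same output from $K$.

For equality, let $\ff$ terminate if all its arguments do, and otherwise emit $a$ and then terminate. Let $q_j$ terminate surely, and let $q_j'$ emit $a$ with a prescribed probability and terminate otherwise.
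\end{proof}

\subsection{Completeness}
\begin{theorem}[Completeness of De Simone Laws]\label{thm:complete}
For a probabilistic GSOS law $\lambda$, the following are equivalent.
\begin{enumerate}
\item $\lambda$ is compositional.
\item $\lambda$ is implemented by a sampling specification.
\item $\lambda$ is implemented by a De Simone law.
\end{enumerate}
\end{theorem}

The difficulty lies in (1)$\Rightarrow$(2). A GSOS law may copy successors of its arguments, run the copies at different speeds, and depend non-linearly on their transition probabilities. We simulate such behaviour for successors that are \emph{deterministic}, by running a single copy and buffering its output. Compositionality then reduces the general case to this one.

First we show that a GSOS law can select successors only by independent sampling. The proof is in the appendix.

\begin{lemma}[Representation]\label{lem:rep}
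Let $G$ be polynomial, let $\theta_X\colon(X\times\D BX)^k\to\D GX$ be natural, and let $\pi\in(\D E)^k$. Let $V$ consist of $x_1,\dots,x_k$ and all $y_{i,a,l}$ with $a\in L$, $\pi_i(a)>0$ and $l\in\mathbb N$. There is $\Lambda\in\D GV$ such that, whenever $|\psi_i|=\pi_i$ for all $i$, the distribution $\theta_X((p_i,\psi_i)_i)$ is generated as follows: draw $e$ from $\Lambda$, replace each $x_i$ by $p_i$, and replace each variable $y_{i,a,l}$ of $e$ by an independent sample from $(\psi_i)_a$.
\end{lemma}

A sample variable may occur several times in $e$, in which case all its occurrences receive the same sample.

\begin{construction}\label{cons}
We associate a sampling specification $\R^\lambda$ to every probabilistic GSOS law $\lambda$. A \emph{leaf} is a variable $x_i$ or an expression $w.z_j$ or $w.\nil$ with $w\in L^*$. Think of $w.z_j$ as a copy of the $j$th liquid argument that lags behind by $w$. A \emph{configuration} is a $\Sigma$-term over leaves. For each configuration $s$ there is a symbol $[s]$. Its frozen and liquid arguments are the variables $x_i$ and $z_j$ occurring in $s$, each listed once.

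Fix $s$, $\pi$ and $\sigma\in E^k$. We define rules for $[s]$ that test every $z_j$ for the event $\sigma_j$.
\begin{enumerate}
\item Form $s^\sigma$ from $s$ by replacing each leaf $w.z_j$ with $w\sigma_j.z_j'$ if $\sigma_j\in L$, and with $w.\nil$ otherwise.
\item Regard the distinct leaves of $s^\sigma$ as variables. Assign the event distribution $\pi_i$ to $x_i$, $\delta_a$ to the leaves $aw.z_j'$ and $aw.\nil$, and $\delta_*$ to $\varepsilon.\nil$. Lemma~\ref{lem:rep}, applied to $\lambda^{s^\sigma}$, yields a distribution $\Lambda$.
\item Replace every sample variable of a leaf $aw.z_j'$ or $aw.\nil$ with $w.z_j'$ or $w.\nil$, respectively, and every sample variable $y$ of an $x_i$ with $\varepsilon.y$. Let $\Lambda'$ be the resulting image of $\Lambda$.
\item For each $(b,t)$ in the support of $\Lambda'$, the term $t$ is a configuration up to renaming of the $z_j'$ and $y$. Add rules with the conclusions
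\[ [s](\vec x;\vec z)\xto{b/\Lambda'(b,t)}[t](\vec x;\vec z\,',\vec y)\qquad\text{and}\qquad[s](\vec x;\vec z)\xto{\Lambda'(*)}*, \]
the second one only once. The target lists only the variables that occur in $t$.
\end{enumerate}
Condition (S1) holds by the form of the targets, and (S2) holds because $\Lambda'$ is a distribution. The symbols without frozen arguments form a normalized De Simone specification on their own.
\end{construction}

Given a system $X$, let $X^+$ have the states $w.e$ with $w\in L^*$ and $e\in X+\{\nil\}$. We identify $\varepsilon.e$ with $e$. States of $X$ keep their transitions, $\nil$ terminates surely, and $aw.e\xto{a/1}w.e$. Call $w.e$ \emph{$n$-resolved} if $e=\nil$ or $|w|\ge n$. For a configuration $s$, let $s(\vec p;\vec q)$ be the term obtained by substituting $p_i$ for $x_i$ and $w.q_j$ for $w.z_j$.

\begin{lemma}[Simulation]\label{lem:sim}
Let $Y$ be a system with subsystem $X^+$. If all $q_j$ are $n$-resolved and all $p_i\in Y$ have only $n$-resolved successors, then
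\[ \obs_n([s](\vec p;\vec q))=\obs_n(s(\vec p;\vec q)), \]
where the two terms are run in the free models of $\R^\lambda$ and $\lambda$ over $Y$, respectively.
\end{lemma}

\begin{proof}
The case $n=0$ is trivial. For the step to $n+1$, note that each $q_j$ is either $\nil$ or of the form $a.q_j'$ with $q_j'$ $n$-resolved. So the events $\sigma$ are determined, and $s(\vec p;\vec q)=s^\sigma(\vec p;\vec q\,')$. The states substituted for the leaves of $s^\sigma$ have the event distributions used in Construction~\ref{cons}, and those substituted for leaves other than the $x_i$ move deterministically.

By Lemma~\ref{lem:rep}, the term $s(\vec p;\vec q)$ therefore moves as follows. It draws $*$ or $(b,t)$ from $\Lambda'$. In the second case it draws samples $\vec v$ from the distributions $c(p_i)_a$ and continues as $t(\vec p;\vec q\,',\vec v)$. By construction, $[s](\vec p;\vec q)$ makes the same draws and continues as $[t](\vec p;\vec q\,',\vec v)$. All of $\vec q\,'$ and $\vec v$ are $n$-resolved, so the induction hypothesis applies.
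\end{proof}

Every state $p\in X$ can make its first $n$ random choices in advance. Define $\res_n(p)\in\D X^+$ by $\res_0(p)=\delta_p$ and
\[ \res_{n+1}(p)=c(p)(*)\cdot\nil+\sum_{a,p',e}c(p)(a,p')\,\res_n(p')(e)\cdot a.e. \]
By induction on $n$, this distribution is supported on $n$-resolved states, and
\begin{equation}\label{eq:res}
\sum_e\res_n(p)(e)\cdot\obs_l(e)=\obs_l(p)\qquad\text{for all }l.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
(1)$\Rightarrow$(2). For an $m$-ary $\ff\in\Sigma$, put $\ff'=[\ff(x_1,\dots,x_m)]$. Fix a system $X$, states $p_1,\dots,p_m$ and a depth $n$. Extend $X^+$ by new states $p_i^\circ$ with
\[ c(p_i^\circ)=c(p_i)(*)\cdot*+\sum_{a,p',e}c(p_i)(a,p')\,\res_n(p')(e)\cdot(a,e). \]
Their successors are $n$-resolved, and $p_i^\circ\sim p_i$ by \eqref{eq:res}. Hence
\[ \obs_n(\ff(\vec p))=\obs_n(\ff(\vec p^{\,\circ}))=\obs_n(\ff'(\vec p^{\,\circ}))=\obs_n(\ff'(\vec p)) \]
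by compositionality of $\lambda$, Lemma~\ref{lem:sim} and Corollary~\ref{cor:sound}, in this order. The specification $\R^\lambda$ does not depend on $X$ or $n$, so it implements $\lambda$.

(2)$\Rightarrow$(3). Apply Proposition~\ref{prop:law}, and use the natural transformations $(\vec p,\vec q)\mapsto\ff((\delta_{p_i})_i;\vec q)$.

(3)$\Rightarrow$(1). By Theorem~\ref{thm:main}(1), $\obs_n\colon\Gamma^*X\to\W_c(B^n1)$ is a $\Gamma$-algebra morphism for some structure $\zeta$. Naturality of $\ff'$ gives
\[ \obs_n(\ff(\vec p))=\obs_n(\ff'(\vec p))=\zeta(\ff'(\obs_n(p_1),\dots,\obs_n(p_k))), \]
which is unchanged if the $p_i$ are replaced by equivalent states of $X$.
\end{proof}

The same construction identifies the expressive power of De Simone rules. A \emph{De Simone extension} of $\lambda$ adds new symbols, defined by weighted De Simone rules that satisfy (S2) and whose targets may contain both old and new symbols.

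\begin{theorem}[Characterization of Probabilistic De Simone Rules]\label{thm:robust}
A probabilistic GSOS law is implemented by a normalized De Simone specification if and only if all its De Simone extensions are compositional.
\end{theorem}

\begin{proof}
Suppose that $\lambda$ is so implemented, and let $A$ be a model of a De Simone extension. We show by induction on $n$ that $\ptr_n$ is a Kleisli congruence on $A$. The case $n=0$ is trivial, and the step can be checked for each symbol separately. For an old symbol $\ff$ we have $\ff^A(\vec p)\sim\ff(\vec p)\sim\ff'(\vec p)$, where the last two terms lie in free models over the system $A$. So the required factorization is inherited from $\ff'$, which has it by Proposition~\ref{prop:descent} and Theorem~\ref{thm:main}(2). For a new symbol it follows from the induction hypothesis by Lemma~\ref{lem:step} and Proposition~\ref{prop:descent}.

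Conversely, suppose that all De Simone extensions are compositional. Fix $a\in L$ and a $k$-ary $\ff\in\Sigma$. Add a symbol $\fg$ with the rule
\[ \frac{z_1\xto{a}z_1'\quad\cdots\quad z_k\xto{a}z_k'}{\fg(z_1,\dots,z_k)\xto{a/1}\ff(z_1',\dots,z_k')} \]
and let $\fg$ terminate on all other tuples of events. Given $\vec p\in X^k$ and $n$, put $\phi_j=\res_n(p_j)$. Extend $X^+$ by states $q_j$ that emit $a$ and then move according to $\phi_j$. By \eqref{eq:res}, $q_j\sim a.p_j$, and so $\fg(\vec q)\sim\fg(a.p_1,\dots,a.p_k)$. Removing the initial $a$ gives the first equality in
\begin{align*}
\obs_n(\ff(\vec p))&=\sum_{\vec e}\prod_j\phi_j(e_j)\cdot\obs_n(\ff(\vec e))\\
&=\sum_{\vec e}\prod_j\phi_j(e_j)\cdot\obs_n(\ff'(\vec e))=\obs_n(\ff'(\vec p)),
\end{align*}
where $\ff'=[\ff(\varepsilon.z_1,\dots,\varepsilon.z_k)]$. The second equality is Lemma~\ref{lem:sim}, and the third follows from \eqref{eq:linear} and \eqref{eq:res}. Thus the part of $\R^\lambda$ without frozen arguments implements~$\lambda$.
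\end{proof}

\section{Conclusion and Future Work}
De Simone laws are compositional without a termination hypothesis once prefixes of runs are observed, and the test operators show that prefixes must be observed. What remains of the hypothesis is a one-step condition, which is needed for weighted systems exactly when the semiring has a nonzero rigid element. For probabilistic systems, De Simone laws express every compositional GSOS operator.

Three questions remain open. First, our semantics has finite depth. We recover Theorem~\ref{thm:old} only for locally continuous $\bB$, and outside $\Set$ only in the form of Corollary~\ref{cor:recover}. A transfinite version of Theorem~\ref{thm:main} might cover behaviour functors of infinite arity. Second, Construction~\ref{cons} produces an infinite signature, and we do not know when a finite one suffices. Third, our completeness proof concerns traces that are words, and we do not know whether it extends to trees.

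\appendix
\section{Appendix}

\subsection{Proof of Proposition~\ref{prop:law}}
\emph{Interpreting targets.} The set $\D\Gamma^*X$ is a $\Sigma$-algebra under the operations
\[ \ff^\dagger(\vec\phi;\vec\chi)=\sum_{\vec e}\prod_j\chi_j(e_j)\cdot\ff(\vec\phi;\vec e). \]
Let $\sem t$ be the value of a target $t$ under a valuation of its variables in this algebra. We need two properties.
\begin{enumerate}
\item $\sem t$ preserves countable convex combinations in each liquid variable separately. Indeed, $\ff^\dagger$ preserves them in each liquid argument, and by (S1) the variable is either absent or occurs once, below liquid positions only.
\item For affine $h\colon X\kto Y$, the map $(\bar\Gamma^*h)^\sharp\colon\D\Gamma^*X\to\D\Gamma^*Y$ is a $\Sigma$-algebra morphism that extends $h^\sharp$. This follows from \eqref{eq:gamma}, since $\bar\Gamma^*h$ is an affine $\bar\Gamma$-algebra morphism that extends $h$.
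\end{enumerate}

\emph{The law.} An element of $\Gamma(X+BX)$ has the form $\ff((\phi_i,\psi_i)_i;\vec u)$ with $\phi_i\in\W_cX$, $\psi_i\in\W_cBX$ and $u_j\in X+BX$. If all $\phi_i$ and $\psi_i$ are distributions, use the rules $\R_{\ff,\pi}$ with $\pi_i=|\psi_i|$. Otherwise use the single rule without premises that terminates with weight~$1$. Let $\rho_X$ be the sum of $r\cdot*$ or $r\cdot\sum_e\sem t(e)\cdot(b,e)$ over the rules that match $\vec u$, under the valuation
\[
x_i\mapsto\phi_i,\qquad y_{i,a,l}\mapsto(\psi_i)_a,\qquad z_j\mapsto\delta_{q_j}\ \text{ if }u_j=q_j\in X,\qquad z_j'\mapsto\delta_{q_j}\ \text{ if }u_j=(a,q_j).
\]
By (S2) this sum has weight at most $1$, so its support is countable.

\emph{Naturality.} Let $h$ be affine. The morphism $\bar\Gamma(h\oplus\bB h)$ replaces $\phi_i$ by $h^\sharp\phi_i$ and $\psi_i$ by $(\bB h)^\sharp\psi_i$, and it replaces the states $q_j$ by independent samples $v_j$ from $h(q_j)$. This preserves the total weights of $\phi_i$ and $\psi_i$, the event distributions, and the form of each $u_j$. Hence the same rules match on both sides of \eqref{eq:nat}. Moreover, $(\psi_i)_a$ becomes $h^\sharp((\psi_i)_a)$.

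A terminating rule contributes $r\cdot*$ to both sides. Consider a rule with target $t$. By (2), the left side of \eqref{eq:nat} evaluates $t$ at $h^\sharp\phi_i$, $h^\sharp((\psi_i)_a)$ and $h(q_j)$. The right side evaluates $t$ at $h^\sharp\phi_i$, $h^\sharp((\psi_i)_a)$ and $\delta_{v_j}$, and averages over the $v_j$. The results agree by (1). This proves \eqref{eq:nat}, and the case $h=Jf$ is naturality in $\Set$.

\emph{Free models.} Suppose that all $c(q_j)$ are distributions. For a rule $R$, let $r_R$ be its weight and $\sigma^R_j$ the event in its $j$th premise. By \eqref{eq:model} and (S2), the total weight of $c(\ff(\vec\phi;\vec q))$ is
\[
\sum_R r_R\prod_{j\text{ tested in }R}|c(q_j)|(\sigma_j^R)=\sum_{\sigma\in E^k}\prod_j|c(q_j)|(\sigma_j)\sum_{R\text{ agrees with }\sigma}r_R=1.
\]
By structural induction, the free model over a system is affine.

Finally, we show by induction on terms that $\kappa$ is a morphism of systems. At $\kappa(\ff(\vec p;\vec q))$, equation \eqref{eq:model} uses $\phi_i=\delta_{\kappa p_i}$ and $\psi_i=c(\kappa p_i)$. By the induction hypothesis, $c(\kappa p_i)$ and $c(\kappa q_j)$ are the images of $c(p_i)$ and $c(q_j)$ under $\kappa$. By (1), $\sem t$ is the average, over independent values of the sample variables, of its values under Dirac valuations. Under a Dirac valuation, $\sem t$ is the Dirac distribution at the image under $\kappa$ of the substituted target. So $c(\kappa(\ff(\vec p;\vec q)))$ is the image of the step described after Definition~\ref{def:sampling}.\qed

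\subsection{Proof of Lemma~\ref{lem:rep}}
Let $I$ be the set of \emph{types} $(i,a)$ with $a\in L$ and $\pi_i(a)>0$. Given a family $\phi=(\phi_\iota\in\D Y_\iota)_{\iota\in I}$, put
\[ Z=\{x_1,\dots,x_k\}+\coprod_{\iota\in I}Y_\iota,\qquad \Theta(\phi)=\theta_Z((x_i,\psi_i)_i), \]
where $\psi_i$ is determined by $|\psi_i|=\pi_i$ and $(\psi_i)_a=\phi_{(i,a)}$. Then $\Theta$ is natural in all the $Y_\iota$. Every input of $\theta_X$ with event distributions $\pi$ is the image of such an input, with all $Y_\iota=X$, under the map $Z\to X$ that sends $x_i$ to $p_i$ and is the identity on each $Y_\iota$. So it suffices to represent $\Theta$.

The \emph{shape} of an element of $GZ$ is its image under the map that collapses each $Y_\iota$ to a point. By naturality, the distribution of the shape does not depend on $\phi$. Fix a shape of positive probability. It has finitely many holes, of types $\iota_1,\dots,\iota_m$. Conditioning on it gives a natural transformation
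\[ \nu\colon\prod_{\iota\in I}\D Y_\iota\to\D(Y_{\iota_1}\times\dots\times Y_{\iota_m}). \]
For a partition $Q$ of $\{1,\dots,m\}$ into blocks of constant type, let $\phi^Q$ fill each block with one independent sample from the corresponding $\phi_\iota$. We claim that
\begin{equation}\label{eq:mixture}
\nu(\phi)=\sum_Q w_Q\,\phi^Q
\end{equation}
for a probability vector $w$ that does not depend on $\phi$. The lemma follows from this claim: let $\Lambda$ draw a shape, then draw $Q$ according to $w$, and fill the blocks with distinct sample variables of the appropriate types.

\emph{Step 1: the $l$th marginal of $\nu(\phi)$ is $\phi_{\iota_l}$.} Collapsing all other $Y_\iota$ shows that this marginal is $\nu_l(\phi_{\iota_l})$ for a natural transformation $\nu_l\colon\D\to\D$. Naturality for maps into $\{0,1\}$ gives a function $g\colon[0,1]\to[0,1]$ with $\nu_l(\chi)(M)=g(\chi(M))$ for all distributions $\chi$ and subsets $M$. Taking disjoint subsets shows that $g(r+r')=g(r)+g(r')$ whenever $r+r'\le1$, and $g(1)=1$. So $g$ is monotone and fixes the rationals. Hence it is the identity.

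\emph{Step 2: $\nu$ is Lipschitz.} Given $\phi$ and $\phi'$ on the same sets, choose optimal couplings $\chi_\iota\in\D(Y_\iota\times Y_\iota)$. By naturality for the two projections, $\nu(\chi)$ is a coupling of $\nu(\phi)$ and $\nu(\phi')$. By Step~1, its $l$th coordinate has distribution $\chi_{\iota_l}$. Therefore
\[ \|\nu(\phi)-\nu(\phi')\|\le\sum_{l=1}^m\|\phi_{\iota_l}-\phi'_{\iota_l}\|. \]

\emph{Step 3: uniform inputs.} For $N\ge\max(m,1)$, let $U_N$ be the family that is uniform on $\{1,\dots,N\}$ in every type. The \emph{pattern} of a tuple is the partition that relates two coordinates if they have the same type and the same value. Let $w_Q^N$ be the probability of the pattern $Q$ under $\nu(U_N)$. By naturality, $\nu(U_N)$ is invariant under separate permutations of the $Y_\iota$. Conditioned on the pattern $Q$, it is therefore uniform on the tuples with that pattern. The same distribution arises from $U_N^Q$ by conditioning on the event that distinct blocks of equal type receive distinct values. This event fails with probability at most $m^2/N$. Hence
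\begin{equation}\label{eq:approx}
\Bigl\|\nu(U_N)-\sum_Qw_Q^N\,U_N^Q\Bigr\|\le\frac{m^2}{N}.
\end{equation}

\emph{Step 4: the limit.} There are finitely many partitions, so $w^N$ converges to some $w$ along a subsequence of the factorials. Suppose that $\phi_{\iota_1},\dots,\phi_{\iota_m}$ have finite support and rational values. The other components affect neither side of \eqref{eq:mixture}, as collapsing them shows, so we may take their carriers to be singletons. For all large $N$ in the subsequence, $\phi$ is then an image of $U_N$. Taking images does not increase total variation distance, so \eqref{eq:approx} and naturality give $\|\nu(\phi)-\sum_Qw_Q^N\phi^Q\|\le m^2/N$. In the limit we obtain \eqref{eq:mixture} for these $\phi$. They are dense, the left side of \eqref{eq:mixture} is continuous by Step~2, and the right side is continuous as a mixture of images of finite products. Hence \eqref{eq:mixture} holds for all $\phi$.\qed

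\end{document}
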